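\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

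\begin{document}

\title{\bfseries On explicit series for the $q$-scale functions of all spectrally negative L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand the $q$-scale function of every spectrally negative L\'evy process in a convolution series with explicit terms. This removes the unspecified auxiliary function from the expansion of Behme, Oechsler and Schilling \cite{BOS}. The relative error decays geometrically in total variation, with numerical constants that are the same for all processes, all $q$ and all $x$. The series also converges in every H\"older class of non-integer order that contains the scale function. Its kernel is in general singular, and we show that this is unavoidable if the first term is computed from finitely many linear functionals of the rescaled Laplace exponent.
\end{abstract}

\section{Introduction}

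The exit problems of a spectrally negative L\'evy process $(L_t)_{t\geq0}$ are solved by a single family of functions, the $q$-scale functions $W^{(q)}$, $q\geq0$; see \cite{Bertoin,KKR}. If $\psi$ is the Laplace exponent of the process and $\Phi(q)$ is the largest root of $\psi=q$, then $W^{(q)}$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and satisfies
\begin{equation}\label{eq-def}
\cL[W^{(q)}](\beta)=\frac1{\psi(\beta)-q},\qquad \beta>\Phi(q).
\end{equation}
Closed forms are rare. Substitutes include Markov chain approximations \cite{MVJ}, Laguerre expansions \cite{IS}, and convolution series in the manner of the Pollaczek--Khintchine formula, which are our subject.

Such series arise by expanding the right-hand side of \eqref{eq-def} geometrically. The method was used by Chan, Kyprianou and Savov \cite{CKS} and by Landriault and Willmot \cite{LW}; see D\"oring and Savov \cite{DS} for the related case of subordinators with drift. The closest earlier work is that of Behme, Oechsler and Schilling \cite{BOS}, who obtain
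\begin{equation}\label{eq-BOS}
W^{(q)}=H*\sum_{n=0}^\infty f^{*n},\qquad f\in L^1_\loc[0,\infty).
\end{equation}
Their $H$ and $f$ are explicit if the process has a Gaussian part or bounded variation. In the remaining case, \cite[Thm.~3.8]{BOS} requires a function $h=H'$ with
\begin{equation}\label{eq-hyp}
h*\bar{\bar\nu}(0+)=1\quad\text{and}\quad (h*\bar{\bar\nu})'\in L^1_\loc[0,\infty),
\end{equation}
where $\bar{\bar\nu}$ is the integrated tail of the L\'evy measure. A condition of this kind is also used for Sonine kernels in \cite{Zheng}. The choice of $h$ shown in \cite{BOS} to work in general is itself the derivative of a scale function, and the concrete constructions given there assume regular variation.

We construct a series that needs no such input. It is classical that $W^{(0)}(x)$ is comparable with $1/(x\psi(1/x))$ if $\Phi(0)=0$, cf.\ \cite[Prop.~III.1]{Bertoin}. We show that this quantity, and in general
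\begin{equation}\label{eq-H1}
H(x)=\frac{\ee^{\Phi(q)x}}{x\,\big(\psi(\Phi(q)+1/x)-q\big)},
\end{equation}
is the first term of an exact expansion. The function \eqref{eq-H1} need not satisfy \eqref{eq-hyp}. What it does satisfy is $|1-(\psi-q)\cL H|\leq0.98$ on the whole half-plane $\re\beta>\Phi(q)$, for every process, and this turns out to be enough. Starting from the Post--Widder approximant of order $k$ instead, we get the ratio $4/(3\sqrt k)$.

Several of our tools are classical. Correcting an approximate inverse by a Neumann series is the usual parametrix method. For the Post--Widder approximants see \cite[Sec.~VII.6]{Feller}, and for the use of gamma-type approximations in renewal equations see \cite{Sanguesa}. Our basic inequality, Lemma~\ref{lem-key}, is a two-point version with explicit constants of the estimates for Laplace transforms of convex kernels that go back to Shea and Wainger \cite{SW}; see also \cite[Sec.~3]{Pruss}.

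Section~\ref{S3} contains the expansion, its exact rate of convergence, and the proof that no finite formula for $H$ can satisfy \eqref{eq-hyp} for all processes. In Section~\ref{S4} we differentiate the series term by term; as a by-product, the structural assumptions of the smoothness result \cite[Thm.~4.1]{BOS} are removed. The technical lemmas are proved in Section~\ref{S5}, which depends only on Section~\ref{S2}.

\section{Preliminaries}\label{S2}

We write $\nat=\{0,1,\dots\}$, $\real_+=[0,\infty)$ and $\bone$ for the indicator function of $\real_+$. Functions on $(0,\infty)$ are extended by zero to the negative half-line, and to $0$ by their right limit when it exists. The letter $C$ denotes constants that may change from line to line.

\subsection{Laplace transforms and convolutions}\label{S21}

The Laplace transform is denoted by $\cL$ and the ordinary convolution by $*$. Let $\cV$ be the class of locally absolutely continuous functions $g$ on $\real_+$ with $g'\in L^2_\loc(0,\infty)$. For $g\in\cV$ we set $\diff g=g(0)\delta_0+g'(y)\,\diff y$ and
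\[
\|g\|_{V[0,x]}:=|g(0)|+\int_0^x|g'(y)|\,\diff y,\qquad
F\circledast g(x):=\int_{[0,x]}F(x-y)\,\diff g(y).
\]
The norm $\|g\|_{V[0,x]}$ dominates $\sup_{[0,x]}|g|$. If the transforms of $F$ and $\diff g$ converge absolutely, then $\cL[F\circledast g]=\beta\,\cL F\,\cL g$.

If $F\in\cC(0,\infty)\cap L^2_\loc(\real_+)$ and $g\in\cV$, then $F\circledast g(x)$ converges absolutely and is continuous for $x>0$. Indeed, on $(2\delta,\infty)$ we have
\[
F*g'=(F\bone_{(\delta,\infty)})*g'+(F\bone_{(0,\delta]})*(g'\bone_{(\delta,\infty)}),
\]
and locally these convolutions are of the types $L^\infty*L^1$ and $L^2*L^2$.

Let $M$ be bounded and holomorphic on $\re\beta>a\geq0$, and let $\ee^{-by}g(y)\in L^2(\real_+)$ for all $b>a$. By the Paley--Wiener theorem, $M\cdot\cL g$ is the Laplace transform of a function $Mg$ with the same integrability, and $Mg$ vanishes on $[0,x]$ if $g$ does. We call the latter property \emph{causality}. If $a=0$, Plancherel's theorem applied to $g\bone_{[0,x]}$ gives
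\begin{equation}\label{eq-causal}
\|Mg\|_{L^2(0,x)}\leq\sup|M|\cdot\|g\|_{L^2(0,x)},\qquad x>0.
\end{equation}

\subsection{Spectrally negative L\'evy processes}

The process $(L_t)_{t\geq0}$ has no positive jumps, and our only standing assumption is that its paths are not a.s.\ non-increasing. With $\nu$ the reflected L\'evy measure,
\[
\psi(\beta)=c\beta+\sigma^2\beta^2+\int_{(0,\infty)}\big(\ee^{-\beta x}-1+\beta x\bone_{(0,1)}(x)\big)\,\nu(\diff x).
\]
For $x>0$ put
\[
\bar\nu(x):=\nu([x,\infty)),\qquad \bar\nu_1(x):=\bar\nu(x\vee1),\qquad N(x):=\int_{(0,1)}(y-x)^+\,\nu(\diff y),
\]
and $\bar{\bar\nu}(x):=\int_x^\infty\bar\nu(y)\,\diff y$ if $L_1$ is integrable. By Fubini's theorem,
\begin{equation}\label{eq-psi}
\psi(\beta)=c\beta+\sigma^2\beta^2+\beta^2\cL N(\beta)-\beta\cL\bar\nu_1(\beta).
\end{equation}

Fix $q\geq0$ and write $\Phi=\Phi(q)$. Then $\psi(\Phi+\beta)-q$ is the Laplace exponent of the \emph{tilted process}. It has reflected L\'evy measure $\ee^{-\Phi x}\nu(\diff x)$ and finite mean $d:=\psi'(\Phi+)\geq0$. Hence
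\begin{equation}\label{eq-phi}
\phi(\beta):=\frac{\psi(\Phi+\beta)-q}{\beta}=d+\sigma^2\beta+\int_{(0,\infty)}\omega(\beta x)\,x\ee^{-\Phi x}\,\nu(\diff x),
\end{equation}
where
\[
\omega(z):=1-\frac{1-\ee^{-z}}z=\int_0^1(1-\ee^{-zy})\,\diff y.
\]
Thus $\phi$ is a non-zero Bernstein function. It is concave and non-decreasing on $\real_+$, continuous on $\re\beta\geq0$, holomorphic on $\re\beta>0$, and
\begin{equation}\label{eq-crude}
0<\phi(\re\beta)\leq\re\phi(\beta)\leq|\phi(\beta)|\leq C(1+|\beta|),\qquad\re\beta>0.
\end{equation}

\subsection{Scale functions}

We write $W(x):=\ee^{-\Phi x}W^{(q)}(x)$ for the $0$-scale function of the tilted process, so that $\cL[\diff W]=1/\phi$. The value $W(0)=1/\phi(\infty)$ is zero exactly when the paths have unbounded variation. We need two standard facts.
\begin{enumerate}
\item $W$ is non-decreasing and subadditive, being the renewal function of a possibly killed subordinator \cite[Sec.~III.1]{Bertoin}.
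\item $\log W$ is concave on $(0,\infty)$. This follows from the formula $W(x)=W(a)\exp(-\int_x^a n(t)\,\diff t)$, $0<x<a$, where $n(t)$ is the excursion measure of the excursions of height greater than $t$; see \cite[Ch.~VII]{Bertoin} or \cite[Sec.~1]{CKS}.
\end{enumerate}
In particular $W\in\cV$. Using first (ii) and then $\log r\leq r-1$ and $W(y)\leq2W(y/2)$, we get for a.e.\ $y>0$
\begin{equation}\label{eq-Wprime}
0\leq yW'(y)\leq2W(y)\log\frac{W(y)}{W(y/2)}\leq4\big(W(y)-W(y/2)\big).
\end{equation}

\section{Series expansions of $q$-scale functions}\label{S3}

For an integer $k\geq1$ and $x>0$ define
\begin{align}
H_k(x)&:=\ee^{\Phi x}\,\frac{(-1)^{k-1}}{(k-1)!}\Big(\frac kx\Big)^{k}\Big(\frac1{\psi-q}\Big)^{(k-1)}\Big(\Phi+\frac kx\Big),\label{eq-H}\\
F_k&:=\bone-cH_k-\sigma^2H_k'-N\circledast H_k+(q\bone+\bar\nu_1)*H_k.\label{eq-F}
\end{align}
The function $H_1$ is \eqref{eq-H1}. Further, set
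\[
\theta_1:=0.98\qquad\text{and}\qquad\theta_k:=\frac4{3\sqrt k}<1,\quad k\geq2.
\]

\subsection{The expansion}

\begin{theorem}\label{thm-main}
Let $(L_t)_{t\geq0}$ be any spectrally negative L\'evy process and let $q\geq0$.
\begin{enumerate}
\item Fix $k\geq1$, and set $T_0:=H_k$ and $T_{n+1}:=F_k\circledast T_n$. Then $T_n\in\cV$ and
\begin{equation}\label{eq-series}
W^{(q)}=\sum_{n=0}^\infty T_n=H_k+F_k\circledast H_k+F_k\circledast(F_k\circledast H_k)+\cdots.
\end{equation}
For all $n\geq1$ and all $x>0$,
\begin{equation}\label{eq-error}
\Big\|W^{(q)}-\sum_{j=0}^{n-1}T_j\Big\|_{V[0,x]}\leq100\,n\,\theta_k^{\,n-1}\,W^{(q)}(x).
\end{equation}
\item If instead $T_n:=F_1\circledast(F_2\circledast\cdots(F_n\circledast H_{n+1})\cdots)$ and $T_0:=H_1$, then the left-hand side of \eqref{eq-error} is at most
\[
100\,n^{3/2}\,\frac{(4/3)^{n-1}}{\sqrt{n!}}\,W^{(q)}(x).
\]
\end{enumerate}
\end{theorem}

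We begin with the Laplace transforms of $H_k$ and $F_k$. Let $G_k$ be a random variable with density $\gamma_k(t)=k^kt^{k-1}\ee^{-kt}/(k-1)!$, $t>0$, so that $\EE G_k=1$. Differentiating \eqref{eq-def} gives
\begin{equation}\label{eq-PW}
\ee^{-\Phi x}H_k(x)=\EE\,W(G_kx)\leq\EE[1+G_k]\,W(x)=2W(x),
\end{equation}
where the inequality is due to subadditivity. Thus $H_k$ is non-decreasing, smooth on $(0,\infty)$, and $H_k(0)=W(0)$. For $\re\beta>0$ let
\begin{equation}\label{eq-Jm}
J_k(\beta):=\beta\,\cL H_k(\Phi+\beta)=\EE\Big[\frac1{\phi(\beta/G_k)}\Big],\qquad m_k:=\phi J_k.
\end{equation}
The functions $N$ and $H_k'$ belong to $\cC(0,\infty)\cap L^1_\loc(\real_+)$, and hence so do $N\circledast H_k$ and $F_k$. Since $\sigma^2H_k(0)=0$, formula \eqref{eq-psi} yields
\begin{equation}\label{eq-LF}
\beta\,\cL F_k(\beta)=1-(\psi(\beta)-q)\cL H_k(\beta)=1-m_k(\beta-\Phi),\qquad\re\beta>\Phi.
\end{equation}

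\begin{lemma}\label{lem-theta}
For all $k\geq1$ we have $\vartheta_k:=\sup_{\re\beta>0}|1-m_k(\beta)|\leq\theta_k$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-key} with $z=\beta/G_k$ and $t=G_k$ gives $\vartheta_k\leq\EE B(G_k)$, where
\[
B(t)=\min\Big\{\tfrac53|t-1|,\ \sqrt{1+((t-1)^+)^2}\Big\}.
\]
By Stirling's inequality,
\[
\EE B(G_k)\leq\frac53\,\EE|G_k-1|=\frac53\cdot\frac{2k^k\ee^{-k}}{k!}\leq\frac53\sqrt{\frac2{\pi k}}<\frac4{3\sqrt k}.
\]
For $k=1$ we use both terms of the minimum. First,
\[
\int_0^1B(t)\ee^{-t}\,\diff t=1-\tfrac53\big(\ee^{-2/5}-\ee^{-1}\big)<0.496.
\]
The function $\sqrt{1+y^2}-y$ decreases, and takes the values $\frac12$ at $y=\frac34$ and $\frac13$ at $y=\frac43$. Therefore $B(1+y)\leq y+\min\{\frac23y,\frac12\}-\frac16\bone_{[4/3,\infty)}(y)$ for $y\geq0$, and
\[
\int_1^\infty B(t)\ee^{-t}\,\diff t\leq\ee^{-1}\Big(1+\tfrac23\big(1-\ee^{-3/4}\big)-\tfrac16\ee^{-4/3}\Big)<0.482.\qedhere
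\]
\end{proof}

A bounded multiplier does not in general preserve bounded variation, so the lemma alone does not prove the theorem. We shall differentiate the transform of the remainder, and estimate the result in a norm assembled from the $L^2$-norms in \eqref{eq-causal}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We treat an arbitrary sequence $k_1,k_2,\dots$ of positive integers, with
\[
T_n:=F_{k_1}\circledast(\cdots(F_{k_n}\circledast H_{k_{n+1}})\cdots),\qquad
\Theta_n:=\sum_{j=1}^n\ \prod_{i\leq n,\,i\neq j}\vartheta_{k_i},
\]
and prove that
\begin{equation}\label{eq-general}
\Big\|W^{(q)}-\sum_{j=0}^{n-1}T_j\Big\|_{V[0,x]}\leq100\,\Theta_n\,W^{(q)}(x),\qquad n\geq1,\ x>0.
\end{equation}
By Lemma~\ref{lem-theta}, the choices $k_i=k$ and $k_i=i$ then give (i) and (ii).

\medskip\noindent\emph{Step 1: an auxiliary norm.}
For $x>0$ put $x_i:=2^{-i}x$ and
\[
[g]_x:=\sum_{i=0}^\infty\|g(x_i\,\cdot)\|_{L^2(0,1)}.
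\]
Clearly $[g(t\,\cdot)]_x=[g]_{tx}$. Since $\int_{1/2}^1y^{-2}\,\diff y=1$, the Cauchy--Schwarz inequality and \eqref{eq-causal} give, respectively,
\begin{equation}\label{eq-norm}
\int_0^x|g(y)|\,\frac{\diff y}y\leq[g]_x\qquad\text{and}\qquad[Mg]_x\leq\sup|M|\cdot[g]_x
\end{equation}
for bounded holomorphic $M$ on $\re\beta>0$.

Now let $g(y):=yW'(y)$. By \eqref{eq-Wprime}, $g\leq4(W(x_l)-W(x_{l+2}))$ a.e.\ on $(x_{l+1},x_l]$. Splitting $(0,1)$ dyadically and summing first over $i$, we find
\begin{equation}\label{eq-g}
[g]_x\leq4\sum_{j=0}^\infty2^{-(j+1)/2}\sum_{i=0}^\infty\big(W(x_{i+j})-W(x_{i+j+2})\big)\leq\frac{8\,W(x)}{\sqrt2-1}\leq20\,W(x).
\end{equation}
For $g_k(y):=\EE g(G_ky)=y\frac{\diff}{\diff y}\EE W(G_ky)$, Minkowski's inequality and \eqref{eq-PW} give
\begin{equation}\label{eq-gk}
[g_k]_x\leq\EE\big([g]_{G_kx}\big)\leq40\,W(x).
\end{equation}
Both $g$ and $g_k$ are bounded by $C(1+y)$, and $\cL g=-(1/\phi)'$, $\cL g_k=-J_k'$.

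\medskip\noindent\emph{Step 2: the remainder.}
Fix $n\geq1$ and let $Y:=\phi^{-1}\prod_{i\leq n}(1-\phi J_{k_i})$. Regard $Y$ as a function of $1/\phi$ and the $J_{k_i}$. The chain rule gives
\[
-Y'=M_0\,\cL g+\sum_{j=1}^nM_j\,\cL g_{k_j},
\]
where
\[
M_j:=-\prod_{i\leq n,\,i\neq j}(1-m_{k_i})\quad(1\leq j\leq n),\qquad M_0:=\prod_{i\leq n}(1-m_{k_i})-\sum_{j=1}^nm_{k_j}M_j.
\]
As $\vartheta_k\leq1$ and $|m_k|\leq2$, we have $\sum_{j=1}^n\sup|M_j|\leq\Theta_n$ and $\sup|M_0|\leq3\Theta_n$. Define
\[
r(y):=\frac1y\Big(M_0g+\sum_{j=1}^nM_jg_{k_j}\Big)(y).
\]
Then $r\in L^2_\loc(0,\infty)$, and \eqref{eq-norm}--\eqref{eq-gk} show that
\[
\int_0^x|r(y)|\,\diff y\leq(3\cdot20+40)\,\Theta_nW(x).
\]
In particular, $\cL r$ exists on $\re\beta>0$, and $(\cL r)'=Y'$ by construction. As $\beta\to+\infty$ we have $\cL r(\beta)\to0$. We also have $|Y|\leq|1/\phi-J_{k_1}|\to0$, because both $1/\phi$ and $J_{k_1}$ tend to $W(0)$. Hence $\cL r=Y$.

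The function $R_n(x):=\ee^{\Phi x}\int_0^xr(y)\,\diff y$ belongs to $\cV$, and $|R_n'|$ is at most the derivative of $\ee^{\Phi x}\int_0^x|r|$. Therefore
\begin{equation}\label{eq-Rn}
\|R_n\|_{V[0,x]}\leq100\,\Theta_nW^{(q)}(x),\qquad
\cL R_n(\Phi+\beta)=\frac1{\beta\phi(\beta)}\prod_{i\leq n}\big(1-m_{k_i}(\beta)\big).
\end{equation}
The second formula also holds for $R_0:=W^{(q)}$.

\medskip\noindent\emph{Step 3: identification of the terms.}
We show by induction on $n$, for all sequences $(k_i)$ at once, that $T_n=R_n-R_{n+1}$. By \eqref{eq-Rn},
\[
\cL[R_n-R_{n+1}](\beta)=\cL H_{k_{n+1}}(\beta)\prod_{i\leq n}\big(1-m_{k_i}(\beta-\Phi)\big),
\]
which settles the case $n=0$. For $n\geq1$ we have $T_n=F_{k_1}\circledast\widetilde T_{n-1}$, where $\widetilde T_{n-1}$ is formed with the sequence $k_2,k_3,\dots$. By the induction hypothesis, $\widetilde T_{n-1}\in\cV$ and its variation is $O(W^{(q)})$. Moreover, $F_{k_1}\in L^2_\loc(\real_+)$ by \eqref{eq-LF} and Plancherel's theorem. So $T_n$ is well defined and continuous on $(0,\infty)$, by Section~\ref{S21}. By \eqref{eq-LF} it has the same Laplace transform as $R_n-R_{n+1}$, and the two functions coincide.

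Thus $W^{(q)}-\sum_{j<n}T_j=R_n$, and \eqref{eq-general} follows from \eqref{eq-Rn}.
\end{proof}

\begin{remark}
Suppose that $\sigma^2=0$, that the paths have unbounded variation, and that $L_1$ is integrable. With $H=H_k$ and $h=H'$, formula \eqref{eq-F} becomes
\[
F_k=\bone+q\,\bone*H-\EE[L_1]\,H-h*\bar{\bar\nu}.
\]
Condition \eqref{eq-hyp} amounts to $F_k=\bone*f$ with $f\in L^1_\loc(\real_+)$, and in that case \eqref{eq-series} is the series \eqref{eq-BOS}. In Theorem~\ref{thm-main} the function $F_k$ need not even have bounded variation near $0$.
\end{remark}

\begin{remark}
If the uniform bound \eqref{eq-error} is not needed, one first term serves for all $q$. Let $H=H_k$, $F=F_k$ and $T_n$ be those of Theorem~\ref{thm-main}(i) for $q=0$. Replacing $F$ by $F+q\,\bone*H$ changes the $n$th term into $\sum_{i\leq n}\binom niq^iH^{*i}*T_{n-i}$. Choose $\lambda>\Phi(0)$ with $\eta:=\theta_k+q\cL H(\lambda)<1$. In the norm $\sup_x\ee^{-\lambda x}|g(x)|$ this term is $O(n\eta^n)$, by \eqref{eq-error}. So the new series converges locally uniformly, and its Laplace transform is $\cL H\sum_n(1-(\psi-q)\cL H)^n=1/(\psi-q)$.
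\end{remark}

The theorem also constructs the resolvent of the first kind of any convex decreasing kernel. The lack of such a construction is pointed out in \cite[Sec.~3.3]{BOS}.

\begin{corollary}\label{cor-res}
Let $K\in L^1_\loc(\real_+)$ be non-negative, non-increasing and convex on $(0,\infty)$, and not identically zero. Set $H(x):=x/\cL K(1/x)$ and $F:=\bone-K\circledast H$. The measure $\rho$ with $\rho*K=1$ is given by
\[
\rho([0,x])=H(x)+F\circledast H(x)+F\circledast(F\circledast H)(x)+\cdots,
\]
and the relative error after $n$ terms is at most $100\,n\,(0.98)^{n-1}$ for all $x>0$.
\end{corollary}

\begin{proof}
The function $\psi(\beta)=\beta^2\cL K(\beta)$ is a Laplace exponent with $\nu=K''$ and mean $K(\infty)\geq0$. Thus $\Phi(0)=0$ and $\rho=\diff W^{(0)}$. We have $H=H_1$, and $F=F_1$ by \eqref{eq-LF}.
\end{proof}

\begin{example}
Let $1<\alpha<2$ and $q=0$. For $\psi(\beta)=\beta^\alpha$ we get $H_1(x)=x^{\alpha-1}$ and $F_1\equiv1-\Gamma(\alpha)$, so \eqref{eq-series} sums to $x^{\alpha-1}/\Gamma(\alpha)$.

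For the centred semistable process with $\nu=\sum_{j\in\mathbb Z}2^{j\alpha}\delta_{2^{-j}}$, the function $\bar{\bar\nu}$ is not regularly varying, and the constructions of \cite[Cor.~3.16, 3.17]{BOS} do not apply. The scale function is given by Corollary~\ref{cor-res} with
\[
K(x)=\sum_{j\in\mathbb Z}2^{j\alpha}(2^{-j}-x)^+,\qquad
\frac1{H(x)}=\sum_{j\in\mathbb Z}2^{j\alpha}\big(x\ee^{-2^{-j}/x}-x+2^{-j}\big).
\]
\end{example}

\subsection{The rate of convergence}

We have not optimised the numbers $100$ and $0.98$. The order $k^{-1/2}$ of the ratio, however, is sharp. From now on $k_i=k$ for all $i$, and $R_n=W^{(q)}-\sum_{j<n}T_j$ is the remainder of \eqref{eq-series}.

\begin{corollary}
Let $\epsilon_n:=\sup_{x>0}|R_n(x)|/W^{(q)}(x)$. Then $\epsilon_n^{1/n}\to\vartheta_k$. For $\psi(\beta)=\beta-1+\ee^{-\beta}$ and $q=0$,
\[
\liminf_{k\to\infty}\sqrt k\,\vartheta_k\geq1-\ee^{-1/2}.
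\]
\end{corollary}

\begin{proof}
By \eqref{eq-Rn} we have $\epsilon_n\leq100\,n\vartheta_k^{n-1}$ and, for $\re\beta>0$,
\[
|1-m_k(\beta)|^n\leq\epsilon_n\,|\beta\phi(\beta)|\,\cL W(\re\beta).
\]
This proves the first claim.

In the example, $\phi=\omega$. Lemma~\ref{lem-J} gives $|1/\omega(z)|\leq C\max\{1,1/|z|\}$ for $\re z\geq0$, $z\neq0$. So \eqref{eq-Jm} extends continuously to $\beta=\ii s$, $s>0$. From $1/\omega=1+(1-\omega)+(1-\omega)^2/\omega$ and $|1-\omega(\ii s)|\leq\min\{1,2/s\}$ we get
\[
\frac1{\omega(\ii s)}=1+\frac{1-\ee^{-\ii s}}{\ii s}+O(s^{-2})
\]
uniformly in $s>0$. Since $\EE G_k=1$ and $\EE G_k^2\leq2$, it follows that, uniformly in $k$,
\[
m_k(\ii s)-1=\omega(\ii s)\Big(\frac{\ee^{-\ii s}-\EE[G_k\ee^{-\ii s/G_k}]}{\ii s}+O(s^{-2})\Big).
\]
Take $s=\sqrt k$. As $G_k\to1$ in $L^1$ and $\sqrt k(1/G_k-1)$ is asymptotically standard normal, $\sqrt k\,|m_k(\ii\sqrt k)-1|\to1-\ee^{-1/2}$.
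\end{proof}

\subsection{Singular kernels cannot be avoided}

One might hope for another explicit $H$ which satisfies \eqref{eq-hyp} itself, or which leads to a positive kernel as in the Pollaczek--Khintchine formula. We show that no finite formula does this, even for semistable processes and $q=0$.

Fix $\alpha\in(1,2)$, and let $\cS_\alpha$ be the set of Laplace exponents with $\psi(\ee^{2\pi}\beta)=\ee^{2\pi\alpha}\psi(\beta)$. By a \emph{finite formula} we mean a rule
\[
H_\psi(x)=\Lambda\big(x,\ell(\psi(\cdot/x))\big),\qquad x>0,
\]
where $\ell$ is any linear map from the real span of $\cS_\alpha$ to some $\real^r$, and $\Lambda$ is any real function. Thus $H_\psi(x)$ may depend in an arbitrary way on $x$ and on finitely many quantities such as $\psi^{(j)}(a/x)$, $\bar\nu(ax)$, $\bar{\bar\nu}(ax)$ or $\int_{(0,ax)}y^2\,\nu(\diff y)$. Each $H_k$ is a finite formula.

\begin{theorem}\label{thm-no}
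For every finite formula there is some $\psi\in\cS_\alpha$ such that $H_\psi(x)/W^{(0)}(x)$ has no finite non-zero limit as $x\downarrow0$. For this $\psi$, no locally finite signed measure $f$ on $\real_+$ with $f(\{0\})\neq1$ satisfies
\begin{equation}\label{eq-ren}
W^{(0)}=H_\psi+f*W^{(0)}.
\end{equation}
In particular, there is no locally uniformly convergent expansion \eqref{eq-BOS} with $H=H_\psi$.
\end{theorem}

\begin{proof}
An expansion \eqref{eq-BOS} implies \eqref{eq-ren}. Since $W^{(0)}$ is non-decreasing, \eqref{eq-ren} implies $H_\psi(x)/W^{(0)}(x)\to1-f(\{0\})$. It is therefore enough to prove the first assertion. Suppose that a finite non-zero limit exists for every $\psi\in\cS_\alpha$.

For real trigonometric polynomials $P(u)=\sum_jp_j\ee^{\ii ju}$ and $Q(u)=\sum_lq_l\ee^{\ii lu}$ put
\[
\psi_P(\beta):=\beta^\alpha P(\log\beta),\qquad\psi_{s,t}(\beta):=\beta^\alpha+s\psi_P(\beta)+t\psi_Q(\beta).
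\]
Recall that $\Gamma(-z)\beta^z=\int_0^\infty(\ee^{-\beta x}-1+\beta x)x^{-1-z}\,\diff x$ for $1<\re z<2$, and that $\Gamma(-\alpha)>0$. Hence, for small real $s,t$, the function $\psi_{s,t}$ has a positive L\'evy density and belongs to $\cS_\alpha$. Let $W_{s,t}$ be its $0$-scale function.

The functions $P(\log\beta)$ and $Q(\log\beta)$ are bounded on $\re\beta>0$. So the inversion integral for $W_{s,t}$ along $\re\beta=1$ converges absolutely and may be differentiated in $s$ and $t$. At $s=t=0$ we obtain
\begin{equation}\label{eq-var}
\partial_sW_{s,t}(1)=-\sum_j\frac{p_j}{\Gamma(\alpha-\ii j)},\qquad
\partial_s\partial_tW_{s,t}(y)=2\sum_{j,l}p_jq_l\,\frac{y^{\alpha-1-\ii(j+l)}}{\Gamma(\alpha-\ii(j+l))}.
\end{equation}

For $\psi\in\cS_\alpha$ we have $W^{(0)}(\ee^{2\pi}y)=\ee^{2\pi(\alpha-1)}W^{(0)}(y)$. Our assumption thus gives
\[
\frac{W^{(0)}(\ee^\pi)}{W^{(0)}(1)}=\lim_{n\to\infty}\frac{H_\psi(\ee^{\pi-2\pi n})}{H_\psi(\ee^{-2\pi n})}.
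\]
By the scaling relation and the linearity of $\ell$, the right-hand side depends on $\psi$ only through $\ell(\psi)$ and $\ell(\psi(\ee^{-\pi}\cdot))$. Choose $P\neq0$ satisfying the finitely many linear conditions
\[
\ell(\psi_P)=0,\qquad\ell(\psi_P(\ee^{-\pi}\cdot))=0,\qquad\sum_j\frac{p_j}{\Gamma(\alpha-\ii j)}=0.
\]
Then, for every $Q$, we have $W_{s,t}(\ee^\pi)=\varrho(t)W_{s,t}(1)$, where $\varrho$ is smooth, does not depend on $s$, and $\varrho(0)=\ee^{\pi(\alpha-1)}$. Apply $\partial_s\partial_t$ at $s=t=0$ and use \eqref{eq-var}. The term containing $\varrho'(0)$ vanishes by the last condition on $P$. Since $Q$ is arbitrary, we get
\[
\sum_{j:\ j+l\text{ odd}}\frac{p_j}{\Gamma(\alpha-\ii l-\ii j)}=0\qquad\text{for all }l\in\mathbb Z.
\]
Multiply by $\Gamma(\alpha-\ii l)$. By Stirling's formula,
\[
\frac{\Gamma(\alpha-\ii l)}{\Gamma(\alpha-\ii l-\ii j)}=\big(\ee^{\pi/2}\ee^{\ii\log l}\big)^j(1+o(1)),\qquad l\to+\infty.
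\]
Every point of the unit circle is a limit point of $\ee^{\ii\log l}$, both along even and along odd $l$. Hence the Laurent polynomials $\sum_{j\text{ odd}}p_jw^j$ and $\sum_{j\text{ even}}p_jw^j$ vanish on the circle $|w|=\ee^{\pi/2}$. So $P=0$, a contradiction.
\end{proof}

\section{Smoothness properties}\label{S4}

Many fluctuation identities contain derivatives of $W^{(q)}$, so it matters how often \eqref{eq-series} may be differentiated term by term. For non-integer $s>0$, let $\cC^s$ be the class of functions whose derivative of order $\lfloor s\rfloor$ is locally H\"older continuous with exponent $s-\lfloor s\rfloor$. For integer $s$ the symbol has its usual meaning. Part (i) of the next theorem shows that, for non-integer $s$, the series converges in $\cC^s(0,\infty)$ if and only if $W^{(q)}\in\cC^s(0,\infty)$.

\begin{theorem}\label{thm-smooth}
Let $(L_t)_{t\geq0}$ be any spectrally negative L\'evy process, $q\geq0$, $k\geq1$ and $p\in\nat$. Assume one of the following:
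\begin{enumerate}
\item $s>0$ is not an integer, and $W^{(q)}\in\cC^s(0,\infty)$;
\item $s=1$, and the paths have unbounded variation;
\item $s=p+1$, and $\bar\nu\in\cC^p(0,\infty)$;
\item $s=p+2$, $\bar\nu\in\cC^p(0,\infty)$, and $\int^\infty\beta^2\psi(\beta)^{-2}\,\diff\beta<\infty$.
\end{enumerate}
Then $W^{(q)}$ and all terms of \eqref{eq-series} belong to $\cC^s(0,\infty)$. For every compact interval $I\subset(0,\infty)$ and every $\eta\in(\theta_k,1)$,
\[
\Big\|W^{(q)}-\sum_{j=0}^{n-1}T_j\Big\|_{\cC^s(I)}=O(\eta^n),\qquad n\to\infty.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm-smooth}}

By \eqref{eq-Rn}, passing to the tilted process multiplies each $R_n$ by $\ee^{-\Phi x}$. It preserves the hypotheses, since the new tail is $\ee^{-\Phi x}\bar\nu(x)-\int_x^\infty\Phi\ee^{-\Phi y}\bar\nu(y)\,\diff y$ and the integral condition means $\int^\infty\phi^{-2}<\infty$. So we assume $q=\Phi=0$. Dropping the index $k$, we have
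\[
\cL R_n=\frac{(1-\phi J)^n}{\beta\phi},\qquad n\geq0.
\]
We must show that $\|R_n\|_{\cC^s(I)}\leq C\eta^n$ for all $n\geq0$. Constants may now depend on everything except $n$ and the running variables.

Fix $\eta_0\in(\theta_k,\eta)$, an integer $p_0\geq s$, a number $X>\max I$, and $0<\epsilon<\min I/(2p_0+2)$. Let $\chi\in\cC_c^\infty(-\epsilon,\epsilon)$ be equal to $1$ on $[-\epsilon/2,\epsilon/2]$.

Let $S$ be either $1/\phi$ or $\phi$. It is the Laplace transform of a distribution $\Sigma$ supported in $\real_+$, namely of $\diff W$ or of $d\delta_0+\sigma^2\delta_0'+(\bar{\bar\nu})'$, respectively. Put
\[
S_0:=\cL[\chi\Sigma],\qquad g:=(1-\chi)\Sigma,\qquad Z:=\frac{\cL g}{S}=1-\frac{S_0}S.
\]
Then $S_0$ is entire, and $g$ is the function $(1-\chi)W'$ or $-(1-\chi)\bar\nu$, which vanishes on $[0,\epsilon/2]$. Finally, let $\phi_0:=1/S_0$ if $S=1/\phi$, and $\phi_0:=S_0$ if $S=\phi$.

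The next lemma says that the part of $\Sigma$ near the origin causes no loss of smoothness on $I$. The logarithmic contour in its proof is borrowed from the theory of differentiable semigroups, cf.\ \cite[Sec.~2.4]{Pazy}.

\begin{lemma}\label{lem-local}
For either choice of $S$ there is some $a\geq2$ with the following properties.
\begin{enumerate}
\item For $\re\beta\geq a$ and $0\leq\tau\leq1$ we have $|Z|\leq\frac12$ and $|1-m(1-\tau Z)^{\pm1}|\leq\eta_0$. On the line $\re\beta=a$ we have $|Z'|\leq C/|\beta|$.
\item On $\re\beta>a$, the function $(1-\phi_0J)^n/(\beta\phi_0)$ is the Laplace transform of a function $R_n^0$ with $\|R_n^0\|_{\cC^{p_0}(I)}\leq C\eta_0^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $\xi$ and $y$,
\[
\Big|\frac{S(1+\ii(\xi-y))}{S(1+\ii\xi)}-1\Big|\leq C\,\frac{(1+|y|)^2}{1+|\xi|}.
\]
If $|y|\leq(1+|\xi|)/2$, this follows from the bound $|S'/S|\leq C/|\beta|$ of Lemma~\ref{lem-J}. Otherwise the quotient is $O(|y|)$ by \eqref{eq-crude}, which is enough.

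For $b\in\real$ let $\zeta_b(x):=\chi(x)\ee^{(1-b)x}$, with Fourier transform $\widehat\zeta_b$. Then
\[
S_0(b+\ii\xi)=\frac1{2\pi}\int\widehat\zeta_b(y)\,S(1+\ii(\xi-y))\,\diff y,\qquad\frac1{2\pi}\int\widehat\zeta_b(y)\,\diff y=\zeta_b(0)=1.
\]
Since $\int(1+|y|)^2|\widehat\zeta_b(y)|\,\diff y\leq C\|\zeta_b\|_{\cC^4}$, we obtain
\begin{equation}\label{eq-S0}
\Big|\frac{S_0(b+\ii\xi)}{S(1+\ii\xi)}-1\Big|\leq C\,\frac{(1+|b|)^4\ee^{\epsilon|b|}}{1+|\xi|},\qquad b,\xi\in\real.
\end{equation}

\medskip\noindent(i)
By \eqref{eq-S0} and $|S'/S|\leq C/|\beta|$, we have $Z=O(1/|\beta|)$ in every strip $1\leq\re\beta\leq a+1$. Cauchy's estimate gives the bound for $Z'$.

The function $\ee^{\epsilon\beta/2}Z(\beta)$ is bounded on $\re\beta=1$. It is $O(|\beta|)$ on $\re\beta\geq1$, by \eqref{eq-crude} and because $g$ vanishes on $[0,\epsilon/2]$. By the Phragm\'en--Lindel\"of principle it is bounded there. So $Z\to0$ uniformly as $\re\beta\to\infty$. As $|1-m|\leq\theta_k<\eta_0$, the remaining claims hold for large $a$.

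\medskip\noindent(ii)
Let $E_n:=(1-\phi_0J)^n/(\beta\phi_0)$. Since $\phi_0=\phi(1-Z)^{\pm1}$, part (i) gives
\begin{equation}\label{eq-En}
|E_n(\beta)|\leq C\eta_0^n/|\beta|
\end{equation}
on $\re\beta\geq a$. By the Paley--Wiener theorem $E_n=\cL R_n^0$, where $R_n^0$ is the $L^2_\loc$-limit of the truncated inversion integrals along $\re\beta=a$. For $\xi_0\geq2$ consider
\[
D:=\Big\{b+\ii\xi:\ |\xi|\geq\xi_0,\ \ a-\frac1{2\epsilon}\log\frac{|\xi|}{\xi_0}\leq b\leq a\Big\}.
\]
On $D$ the right-hand side of \eqref{eq-S0} is $O(|\xi|^{-1/2}\log^4|\xi|)$. If $\xi_0$ is large, Lemma~\ref{lem-J} also gives
\[
\big|\phi(1+\ii\xi)J(b+\ii\xi)-m(1+\ii\xi)\big|=O(|\xi|^{-1}\log|\xi|)\quad\text{on }D.
\]
The constants in these two bounds do not depend on $\xi_0$. So, for large $\xi_0$, the function $\phi_0$ is holomorphic near $D$, and $|\phi_0|\geq\phi(1)/2$ and $|1-\phi_0J|\leq\eta_0$ on $D$. Hence \eqref{eq-En} holds on $D$ too.

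We move the parts $|\xi|\geq\xi_0$ of the line of integration to the left boundary of $D$. For $x>0$ the horizontal segments at height $\xi$ contribute $O(|\xi|^{-1}\log|\xi|)$, which tends to zero. On the new curves, $|\ee^{\beta x}|=\ee^{ax}(|\xi|/\xi_0)^{-x/(2\epsilon)}$, and $x/(2\epsilon)>p_0+1$ for $x$ near $I$. We may therefore differentiate $p_0$ times under the integral, and \eqref{eq-En} gives the asserted bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-smooth}]
As $R_n$ is continuous, it remains to show that $R_n-R_n^0$ has a version with $\cC^s(I)$-norm at most $C\eta^n$. Put $P_n(w):=(1-w)^n+nw(1-w)^{n-1}$ and
\[
M_n:=\int_0^1P_n\Big(\frac m{1-\tau Z}\Big)\,\diff\tau,\qquad
\widetilde M_n:=\int_0^1\frac{P_n(m(1-\tau Z))}{(1-\tau Z)^2}\,\diff\tau.
\]
These functions are bounded and holomorphic on $\re\beta\geq a$. By Lemma~\ref{lem-J}, $|m'|\leq C/|\beta|$. Together with Lemma~\ref{lem-local}(i) this yields
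\begin{equation}\label{eq-Mn}
|M_n|+|\beta M_n'|+|\widetilde M_n|+|\beta\widetilde M_n'|\leq C(1+n)^2\eta_0^n\leq C\eta^n\quad\text{on }\re\beta=a.
\end{equation}

\medskip\noindent\emph{Case} (i).
Take $S=1/\phi$. The derivative of $v\mapsto v(1-J/v)^n$ is $P_n(J/v)$. Integrating it from $S_0$ to $S$ gives
\[
\cL[R_n-R_n^0]=M_n\,\cL[\bone*g].
\]
The function $\bone*g=(1-\chi)W+\bone*(\chi'W)$ vanishes near $0$ and belongs to $\cC^s(\real)$. By causality we may replace it by a compactly supported $\cC^s$-function that agrees with it on $(-\infty,X]$. After multiplication by $\ee^{-ax}$, the operator $M_n$ acts as the Fourier multiplier $M_n(a+\ii\xi)$. The claim now follows from \eqref{eq-Mn} and Lemma~\ref{lem-mult}(i).

\medskip\noindent\emph{Cases} (ii) \emph{and} (iii).
Take $S=\phi$, so that $\phi_0=\phi-\cL g$. For large real $\beta$ we have $\cL|g|(\beta)<\phi(\beta)$ and
\[
\cL R_n^0=\frac{(1-m+J\cL g)^n}{\beta(\phi-\cL g)}=\sum_{i=0}^n\sum_{j=0}^\infty\binom ni(J\cL g)^i\Big(\frac{\cL g}\phi\Big)^j\cL R_{n-i}.
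\]
The corresponding series of convolutions converges in $L^1(\ee^{-\beta x}\diff x)$, so we may invert term by term. Terms with $i+j>2X/\epsilon$ vanish on $[0,X]$. Hence $R_n^0-R_n=\bone*g*\mu_n$ on $[0,X]$, where
\[
\mu_n:=\sum_{\substack{i\leq n\\1\leq i+j\leq2X/\epsilon}}\binom ni\,g^{*(i+j-1)}*(\diff H)^{*i}*(\diff W)^{*j}*\diff R_{n-i}.
\]
The indices $i$ and $j$ are bounded independently of $n$. So \eqref{eq-error} gives $|\mu_n|([0,X])\leq C\eta^n$.

In case (iii), $g\in\cC^p(\real)$, and thus $\|g*\mu_n\|_{\cC^p[0,X]}\leq C\eta^n$. In case (ii), $W(0)=0$, so all $\diff R_j$, and with them $\mu_n$, are absolutely continuous. Since $g$ is bounded, $g*\mu_n$ is continuous and bounded by $C\eta^n$ on $[0,X]$. In both cases, convolution with $\bone$ gains the last derivative.

\medskip\noindent\emph{Case} (iv).
Again take $S=\phi$. The derivative of $v\mapsto(1-Jv)^n/v$ is $-P_n(Jv)/v^2$, so
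\[
\cL[R_n-R_n^0]=-\frac{\widetilde M_n}{\beta\phi^2}\,\cL g.
\]
By causality we may replace the factor $\cL g$ by $\cL\widetilde g$, where $\widetilde g\in\cC_c^p(\real)$ agrees with $g$ on $(-\infty,X]$. Consider the multipliers $\beta^{i-1}\widetilde M_n/\phi^2$, $i=0,1,2$, on $\re\beta=a$. By \eqref{eq-Mn} and Lemma~\ref{lem-J}, they satisfy
\[
A_j\leq C\eta^n\,2^j\phi(2^j)^{-2}
\]
in the notation of Lemma~\ref{lem-mult}. This is summable in $j$, because $\phi$ is monotone and $\int^\infty\phi^{-2}<\infty$. By Lemma~\ref{lem-mult}(ii), for $i=0,1,2$ the distribution $\ee^{-ax}(R_n-R_n^0)^{(i)}$ agrees on $(0,X)$ with the convolution of $\ee^{-ax}\widetilde g$ and a function of $L^1$-norm at most $C\eta^n$. This gives the bound in $\cC^{p+2}(I)$.
\end{proof}

\subsection{Discussion}

In \cite[Thm.~4.1]{BOS} the process has unbounded variation, no Gaussian part and a finite mean, and $\bar\nu\in\cC^p(0,\infty)$. It is further assumed that $\bar{\bar\nu}=N_1+N_2$, where $N_2$ is bounded near $0$, $N_1$ has a resolvent $\rho_1\in\cC^1(0,\infty)$, and $\rho_1$ and $N_2'$ obey power bounds. The conclusion is $W^{(q)}\in\cC^{p+1}(0,\infty)$. Case (iii) above needs none of the structural assumptions.

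One more derivative is obtained in \cite{BOS} if $|\rho_1(x)|\leq Cx^{\delta-1/2}$ near $0$ for some $\delta>0$. This is contained in case (iv). Indeed, since $\bar{\bar\nu}(0+)=\infty$, for small $x$ we then have
\[
x=(\bone*\rho_1)*N_1(x)\leq Cx^{\delta+1/2}\int_0^x\bar{\bar\nu}(y)\,\diff y.
\]
So $\psi(\beta)/\beta=\EE L_1+\beta\cL\bar{\bar\nu}(\beta)\geq C^{-1}\beta^{\delta+1/2}$ for large $\beta$, and the integral in (iv) converges.

For integer $s$, Theorem~\ref{thm-smooth} gives sufficient conditions only. If $W^{(q)}\in\cC^s(0,\infty)$ is known from another source, for instance from \cite{CKS} in the Gaussian case, then (i) gives convergence in $\cC^{s'}(0,\infty)$ for all $s'<s$. We do not claim this for $s'=s$.

\section{Auxiliary results}\label{S5}

The following inequality is the source of the universal ratio in Theorem~\ref{thm-main}.

\begin{lemma}\label{lem-key}
Let $\phi$ be as in \eqref{eq-phi}. For $\re z>0$ and $t>0$,
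\[
\Big|\frac{\phi(tz)}{\phi(z)}-1\Big|\leq B(t):=\min\Big\{\tfrac53|t-1|,\ \sqrt{1+((t-1)^+)^2}\Big\}.
\]
\end{lemma}

\begin{proof}
We may assume $d>0$, by adding a positive constant to $\phi$ and letting it tend to zero at the end. Then $|\phi|\geq d$, so the quotient is continuous and $O(1+|z|)$ on $\re z\geq0$. By the Phragm\'en--Lindel\"of principle and complex conjugation, it suffices to consider $z=\ii s$ with $s>0$. Write $\omega(\ii s)=u(s)+\ii v(s)$, that is,
\[
u(s)=1-\frac{\sin s}s\geq0,\qquad v(s)=\frac{1-\cos s}s\geq0.
\]
With $\mu(\diff x):=x\ee^{-\Phi x}\nu(\diff x)$ we have $\phi(\ii s)=U+\ii V$, where
\[
U=d+\int u(sx)\,\mu(\diff x),\qquad V=\sigma^2s+\int v(sx)\,\mu(\diff x).
\]
We shall use that $u$ increases on $(0,\pi]$, that $u\geq1$ on $[\pi,2\pi]$, and that $u\geq1-\frac1{2\pi}>\frac56$ on $[\pi,\infty)$. Moreover,
\begin{equation}\label{eq-om}
|1-\omega(\ii s)|=|1-u(s/2)|\leq\min\{1,2/s\}.
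\end{equation}
In each step we prove an inequality for $\omega$ and then integrate it with respect to $\mu$.

\medskip\noindent\emph{Step 1: the bound $\frac53|t-1|$.}
Direct integration shows that
\[
\omega(tz)-\omega(z)=(t-1)\int_0^1\ee^{-tz(1-y)}(1-\ee^{-zy})\,\diff y.
\]
Hence
\begin{equation}\label{eq-D}
\Delta:=|\omega(\ii ts)-\omega(\ii s)|\leq|t-1|\,w(s),\qquad w(s):=\int_0^1|1-\ee^{-\ii sy}|\,\diff y\geq v(s).
\end{equation}
We have
\[
s\big(w(s)-v(s)\big)=\int_0^s\big(2|\sin\tfrac y2|-\sin y\big)\,\diff y,\qquad s\,u(s)=\int_0^s(1-\cos y)\,\diff y.
\]
On $(0,2\pi)$ the ratio of the two integrands is $\tan(y/4)$, which increases. So the ratio of the integrals increases on $(0,2\pi]$ to its final value $8/(2\pi)$. Both integrands are $2\pi$-periodic, and therefore $w\leq v+\frac4\pi u\leq v+\frac43u$ on $(0,\infty)$. It follows that
\[
|\phi(\ii ts)-\phi(\ii s)|\leq|t-1|\big(V+\tfrac43U\big)\leq\tfrac53|t-1|\,|\phi(\ii s)|.
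\]

\medskip\noindent\emph{Step 2: the second bound for $t\geq1$.}
By \eqref{eq-om}, $\Delta\leq\min\{2,4/s\}$. Write $\Delta=\frac vw\Delta+(1-\frac vw)\Delta$ and apply \eqref{eq-D} to the first summand. This gives
\[
\Delta\leq(t-1)v(s)+\Big(1-\frac{v(s)}{w(s)}\Big)\min\{2,4/s\}.
\]
We claim that the last term is at most $u(s)$. For $s\leq2\pi$ one computes $1-v/w=\sin^2(s/4)$.
\begin{itemize}
\item If $s\leq\pi$, then $2\sin^2(s/4)=1-\cos(s/2)\leq u(s)$, because $\sin s\leq s\cos(s/2)$.
\item If $\pi\leq s\leq2\pi$, then $(4/s)\sin^2(s/4)\leq1\leq u(s)$.
\item If $s\geq2\pi$, then $4/s\leq2/\pi<\frac56\leq u(s)$.
\end{itemize}
Thus $|\phi(\ii ts)-\phi(\ii s)|\leq(t-1)V+U\leq\sqrt{1+(t-1)^2}\,|\phi(\ii s)|$.

\medskip\noindent\emph{Step 3: the second bound for $t\leq1$.}
We first show that
\begin{equation}\label{eq-mod}
|\omega(\ii s)|^2\leq\tfrac53u(s),\qquad s>0.
\end{equation}
With $\lambda:=1-u(s/2)$, formula \eqref{eq-om} gives $|\omega(\ii s)|^2=2u(s)-(1-\lambda^2)$. So we need $1-\lambda^2\geq u(s)/3$. If $\lambda\geq\frac13$, then $1-\lambda^2\geq\frac43u(s/2)\geq\frac13u(s)$, since $1-\cos2y\leq4(1-\cos y)$. Otherwise $-\frac1\pi\leq\lambda<\frac13$, and $1-\lambda^2\geq\frac89\geq\frac13u(s)$. This proves \eqref{eq-mod}.

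Write $u,v$ for the values at $s$ and $\tilde u,\tilde v$ for those at $ts\leq s$. We claim that
\begin{equation}\label{eq-claim}
(\tilde u-u)^2+\big((\tilde v-v)^+\big)^2\leq u^2,\quad\text{that is,}\quad\tilde u^2+\big((\tilde v-v)^+\big)^2\leq2u\tilde u.
\end{equation}
For $s\geq\pi$ this follows from \eqref{eq-mod} at $ts$ and $u\geq\frac56$. For $s\leq\pi$ we have $\tilde u\leq u$, so it is enough to show $\tilde v-v\leq\tilde u$. The function $1-\cos$ is convex on $[0,\pi/2]$ and concave on $[\pi/2,\pi]$. Hence $v(\cdot)$ increases to $2/\pi$ on the first interval and is at least $2/\pi$ on the second. If $ts\leq\pi/2$, this gives $\tilde v\leq v$. If $ts\geq\pi/2$, we use $\tilde v\leq1$, which follows from \eqref{eq-om}, and get $\tilde v-v\leq1-2/\pi=u(\pi/2)\leq\tilde u$. This proves \eqref{eq-claim}.

Let $\phi(\ii ts)=\widetilde U+\ii\widetilde V$. The Gaussian part contributes a non-positive amount to $\widetilde V-V$. So \eqref{eq-claim} and Minkowski's inequality yield
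\[
(\widetilde U-U)^2+\big((\widetilde V-V)^+\big)^2\leq U^2.
\]
Since $\widetilde V\geq0$, we also have $(V-\widetilde V)^+\leq V$. Hence $|\phi(\ii ts)-\phi(\ii s)|^2\leq U^2+V^2=|\phi(\ii s)|^2$.
\end{proof}

Apart from the constants, the first assertion of the next lemma is known, cf.\ \cite{SW,Pruss}.

\begin{lemma}\label{lem-J}
For $\re\beta>0$,
\[
|\beta\phi'(\beta)|\leq\tfrac53|\phi(\beta)|\qquad\text{and}\qquad\ee^{-5\pi/6}\leq\frac{|\phi(\beta)|}{\phi(|\beta|)}\leq\ee^{5\pi/6}.
\]
The function $J(\beta)=\int_0^\infty\gamma_k(t)\phi(\beta/t)^{-1}\,\diff t$, with $\gamma_k(t)=k^kt^{k-1}\ee^{-kt}/(k-1)!$, extends holomorphically to $|\arg\beta|<3\pi/4$, and
\[
|J(\beta)|+|\beta J'(\beta)|\leq\frac{C}{\phi(|\beta|)}\qquad\text{for }|\arg\beta|\leq2\pi/3.
\]
\end{lemma}

\begin{proof}
For the first inequality let $t\to1$ in Lemma~\ref{lem-key}. For the second, integrate $\phi'/\phi$ along the circular arc from $|\beta|$ to $\beta$.

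For $\beta>0$ we have $J(\beta)=\beta\int_0^\infty\gamma_k(\beta x)\phi(1/x)^{-1}\,\diff x$. The integrand is holomorphic in $\re x>0$. By the first part and the concavity of $\phi$,
\[
\frac1{|\phi(1/x)|}\leq C\,\frac{\max\{1,|\beta x|\}}{\phi(|\beta|)},\qquad\re x>0,\ \beta\in\mathbb C\setminus\{0\}.
\]
So we may rotate the path of integration to the ray $\arg x=\mp\pi/3$. The new integral is holomorphic in $|\arg\beta\mp\pi/3|<\pi/2$, and it is bounded by $C/\phi(|\beta|)$ for $|\arg\beta\mp\pi/3|\leq5\pi/12$. These two closed sectors cover $|\arg\beta|\leq3\pi/4$. Cauchy's estimate gives the bound for $J'$.
\end{proof}

The last lemma is a standard form of the multiplier theorems of Mikhlin and Bernstein. Let $(\lambda_j)_{j\geq0}$ be a smooth dyadic partition of unity on $\real$, with $\lambda_0$ supported in $[-2,2]$ and $\lambda_j$ supported in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$ for $j\geq1$.

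\begin{lemma}\label{lem-mult}
Let $K\in\cC^1(\real)$, and let $A_j$ be the supremum of $|K(\xi)|+(1+|\xi|)|K'(\xi)|$ over the support of $\lambda_j$.
\begin{enumerate}
\item For non-integer $s>0$, the Fourier multiplier $K$ acts on the global H\"older space $\cC_b^s(\real)$ with norm at most $C_s\sup_jA_j$.
\item If $\sum_jA_j<\infty$, then $K$ is the Fourier transform of a function of $L^1$-norm at most $C\sum_jA_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the Fourier transform. The inequality $\|\mathcal F^{-1}f\|_{L^1}\leq C\|f\|_{L^2}^{1/2}\|f'\|_{L^2}^{1/2}$ gives $\|\mathcal F^{-1}(\lambda_jK)\|_{L^1}\leq CA_j$. Summing over $j$ proves (ii). For non-integer $s$, the norm of $f$ in $\cC_b^s(\real)$ is equivalent to $\sup_j2^{js}\|\mathcal F^{-1}(\lambda_j\mathcal Ff)\|_\infty$, see \cite[Sec.~2.5.7]{Triebel}. Since $\lambda_jK=\lambda_j\sum_{|i-j|\leq1}\lambda_iK$, part (i) follows from Young's inequality.
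\end{proof}

\end{document}
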